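\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\PP{\mathbb P}
\newcommand\LL{\mathbb L}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cQ{\mathcal Q}
\newcommand\cU{\mathcal U}
\newcommand\cZ{\mathcal Z}
\newcommand\CO{\mathsf{CO}}
\newcommand\sV{\mathsf V}
\newcommand\To{\longrightarrow}
\newcommand\into{\hookrightarrow}
\newcommand\wt{\widetilde}
\newcommand\vir{\mathrm{vir}}
\newcommand\red{\mathrm{red}}
\newcommand\rk{\operatorname{rank}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\coker{\operatorname{coker}}
\newcommand\RHom{R\mathcal Hom_\pi}
\newcommand\ext{\mathcal Ext}
\newcommand\Hb[1]{S^{[#1]}}

\numberwithin{equation}{section}
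\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mainthm}{Theorem}
\newenvironment{rmk}{\medskip\noindent\textbf{Remark}.}{\medskip}
\newenvironment{rmks}{\medskip\noindent\textbf{Remarks}.}{\medskip}
\title{Zero loci, virtual cycles and nested Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gholampour and Thomas computed the virtual cycle of the nested Hilbert scheme of points and curves on a smooth projective surface in terms of a Carlsson-Okounkov class and the virtual cycle of the Hilbert scheme of curves. We give a short proof. Over any affine base we write down a vector bundle in the Carlsson-Okounkov class, with a section which vanishes exactly where the ideals are nested.

The same argument covers reduced cycles, longer nestings and virtual structure sheaves.
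\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary of results}

\noindent\textbf{Overview.}
The Vafa-Witten invariants \cite{TT} of a smooth complex projective surface $S$ involve integrals over virtual cycles of nested Hilbert schemes. The main result of Gholampour and Thomas in \cite{GT2} is a comparison formula which moves these integrals to a product of Hilbert schemes of points and of curves. It underlies the calculations of \cite{GT2, La, AKL}. We give a new proof of it in Sections \ref{comp} and \ref{nest}.

\medskip\noindent\textbf{Nested Hilbert schemes.}
Fix $\beta\in H^2(S,\Z)$ and $n_1,n_2\ge0$. Let $S_\beta$ be the Hilbert scheme of effective divisors in class $\beta$, and set
$$
Y\ :=\ \Hb{n_1}\times\Hb{n_2}\times S_\beta .
$$
On $S\times Y$ we have universal ideal sheaves $\cI_1,\cI_2$ and a universal divisor $\cD_\beta$. The nested Hilbert scheme
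$$
\iota\colon\ \Hb{n_1,n_2}_\beta\ \into\ Y
$$
is the closed subscheme representing those families $(I_1,I_2,D)$ for which $I_1(-D)\subseteq I_2$. Writing $\pi$ for the projection along $S$, the Carlsson-Okounkov class \cite{CO} is
$$
\CO\ :=\ R\pi_*\cO(\cD_\beta)-\RHom\big(\cI_1,\cI_2(\cD_\beta)\big)\ \in\ K^0(Y).
$$

\medskip\noindent\textbf{Virtual cycles.}
The scheme $S_\beta$ has a perfect obstruction theory \cite{DKO}, whose virtual tangent bundle has K-theory class
$$
T^{\vir}_\beta\ =\ R\pi_*\cO(\cD_\beta)-R\pi_*\cO .
$$
Under the condition
\begin{equation}\label{H2}
H^2(L)=0\quad\text{for every effective }L\in\Pic_\beta(S),
\end{equation}
it also has a reduced perfect obstruction theory \cite[Appendix A]{KT}, of class $T^{\red}_\beta=T^{\vir}_\beta+R^2\pi_*\cO$. These define $[S_\beta]^{\vir}$ and $[S_\beta]^{\red}$.

The virtual cycle of $\Hb{n_1,n_2}_\beta$, as constructed in \cite{GSY, TT, GT2}, has virtual tangent class
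\begin{multline}\label{Tnest}
T_{\Hb{n_1}}+T_{\Hb{n_2}}+\RHom\big(\cI_1,\cI_2(\cD_\beta)\big)-R\pi_*\cO\\
=\ T_{\Hb{n_1}}+T_{\Hb{n_2}}+T_\beta^{\vir}-\CO .
\end{multline}
For its reduced cycle, defined when \eqref{H2} holds, $T^{\vir}_\beta$ is replaced by $T_\beta^{\red}$. These classes determine the cycles by Siebert's formula \eqref{sieb}. That is how the different constructions are identified in \cite{GT2}, and it may be taken as the definition of the two cycles on $\Hb{n_1,n_2}_\beta$.

\begin{mainthm}[{\cite[Theorem 5]{GT2}}]\label{main}
For any $S,\beta,n_1,n_2$ we have
$$
\iota_*\big[\Hb{n_1,n_2}_\beta\big]^{\vir}\ =\ c_{n_1+n_2}(\CO)\cap\big[\Hb{n_1}\times\Hb{n_2}\big]\times\big[S_\beta\big]^{\vir}
$$
in the integral Chow group $A_*(Y)$. If \eqref{H2} holds then also
$$
\iota_*\big[\Hb{n_1,n_2}_\beta\big]^{\red}\ =\ c_{n_1+n_2}(\CO)\cap\big[\Hb{n_1}\times\Hb{n_2}\big]\times\big[S_\beta\big]^{\red}.
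$$
\end{mainthm}

\medskip\noindent\textbf{The vector bundle.}
Let $Z_i\subset S$ be the finite subscheme with ideal $I_i$. The equation of $D$ defines an element of $\Hom(I_1,\cO_{Z_2}(D))$, which vanishes exactly when $I_1(-D)\subseteq I_2$. These spaces do not form a vector bundle, because of the jumping of
$$
\Ext^1\big(I_1,\cO_{Z_2}(D)\big)\ \cong\ \Ext^2\big(\cO_{Z_1},\cO_{Z_2}(D)\big).
$$
But this group is a quotient of $\Ext^2(\cO_{Z_1},\cO(D))$, which always has dimension $n_1$. Over an affine base we use that surjection to cancel the $\Ext^1$. The result is a vector bundle of class $\CO$, with a section cutting out the nested Hilbert scheme (Proposition \ref{bundle}). Theorem \ref{main} then follows from the Euler class formula for a zero locus (Proposition \ref{euler}).

The bundle is built from sheaves supported on $Z_1\cup Z_2$. So the higher cohomology of $\cO_S$ and $\cO(D)$ plays no role, and it makes no difference which obstruction theory we put on $S_\beta$.

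\medskip\noindent\textbf{Earlier work.}
The proof in \cite{GT2} works over $\Hb{n_1}\times\Hb{n_2}\times\Pic_\beta(S)$, with a Poincar\'e bundle $\cL_\beta$. It identifies the nested Hilbert scheme with a virtual resolution of a degeneracy locus of $\RHom(\cI_1,\cI_2\otimes\cL_\beta)$. This complex has three terms in general, so it and two related complexes are shortened by compatible maps from $H^2(\cO_S)$. The resulting diagram is extended to an open set in an affine bundle over an auxiliary projective bundle. There a splitting gives a comparison map, whose cone is shown to be locally free. The reduced cycle is treated separately. Dominguez and Gholampour \cite{DG} have since reproved and generalised the formula. They start from the same complex, and apply a theory of virtual cycles for 3-term complexes which they develop using blow ups. Our proof needs neither theory, nor the Picard variety, nor any modification by $H^2(\cO_S)$.

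It uses no result of \cite{GT1,GT2}, but it owes several ideas to those papers. These are the passage to an affine bundle, the removal of a top cohomology sheaf by lifting a surjection onto it, and the use of Siebert's formula. The bundle $H$ of Section \ref{nest} also appears in \cite{GT2}, as does the fact that $\CO$ becomes a vector bundle on an affine bundle. What is new is the direct construction of this vector bundle and its section.

When $n_1=0$ our bundle is the tautological bundle $\cO(\cD_\beta)^{[n_2]}$, which is how that case is proved in \cite{KT,K}. For descriptions of nestings on the plane as zero loci see \cite{Ne,Mi}. The first step in the proof of Proposition \ref{euler} is the standard construction of a local Kuranishi chart, carried out on an affine variety; \cite{OT} gives a global, non-algebraic version.

\medskip\noindent\textbf{Further results.}
The last two sections are not needed for Theorem \ref{main}. Section \ref{ell} extends it to $\ell$-step nested Hilbert schemes, as in \cite{GT2}, and to virtual structure sheaves. The latter extension confirms an expectation of Arbesfeld, Kool and Laarakker \cite[Remark 2.2]{AKL}; the 2-step case with $\beta=0$ and $H^{\ge1}(\cO_S)=0$ is treated in \cite{Th1}. For completeness, Section \ref{TP} recovers the Thom-Porteous formulae of \cite[Theorems 1 and 3]{GT2}.

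\medskip\noindent\textbf{Notation.}
Schemes are of finite type over $\C$. We write $K^0$ and $K_0$ for the Grothendieck groups of vector bundles and of coherent sheaves, and $\RHom$ for $R\pi_*R\mathcal Hom$. Obvious pullbacks are omitted.

\subsection{Standard tools}
Let $M$ be a closed subscheme of a smooth quasi-projective variety $X$, with Segre class $s(M,X)$. For $T\in K^0(M)$ set
\begin{equation}\label{sieb}
[M]_T\ :=\ \big\{c(T_X-T)\cap s(M,X)\big\}_{\rk T}\ \in\ A_{\rk T}(M).
\end{equation}
This is independent of $X$ \cite[Example 4.2.6]{Fu}. \emph{Siebert's formula} \cite[Theorem 4.6]{Si} says that any perfect obstruction theory on $M$ with virtual tangent class $T$ has virtual cycle $[M]_T$. If $M$ is the zero scheme of a section of a vector bundle $F$ on $X$, its localised top Chern class is \cite[Proposition 6.1(a)]{Fu}
\begin{equation}\label{loc}
0_F^![X]\ =\ \big\{c(F)\cap s(M,X)\big\}_{\dim X-\rk F}\ =\ [M]_{T_X-F}.
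\end{equation}

The \emph{Jouanolou trick} \cite[Lemme 1.5]{J} provides an affine bundle $\rho\colon\wt X\to X$, i.e. a torsor under a vector bundle, whose total space is an affine variety. For any $X$-scheme $M$ we set $\wt M:=M\times_X\wt X$. Then \cite[Corollary 2.5.7]{Kr}
\begin{equation}\label{htpy}
\rho^*\colon A_*(M)\To A_{*+\dim\rho}\big(\wt M\big)\quad\text{is an isomorphism.}
\end{equation}
Vector bundles on an affine scheme are projective modules, so maps out of them lift through surjections of coherent sheaves.

\section{Comparison}\label{comp}

Let $\iota\colon Z\into Y$ be any closed embedding. We say that $\sV\in K^0(Y)$ \emph{cuts out $Z$ on affines} if, for every map $U\to Y$ from an affine scheme, $Z\times_YU$ is the zero scheme of a section of a vector bundle on $U$ of class $\sV|_U$.

\begin{prop}\label{euler}
Let $Y$ be a projective scheme with a perfect obstruction theory of virtual tangent class $T$. If a class $\sV$ of rank $v$ cuts out $Z$ on affines, then
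$$
\iota_*[Z]_{T-\sV}\ =\ c_v(\sV)\cap[Y]^{\vir}.
$$
\end{prop}

\begin{proof}
We may assume $Y$ is connected. Write the obstruction theory as $\{E^{-1}\to E^0\}\to\LL_Y$ and write $\sV=G-G'$, where $E^{-1},E^0,G,G'$ are vector bundles. After twisting by a very ample line bundle, each is pulled back from a Grassmannian. So $Y$ embeds in a product $X$ of a projective space and Grassmannians, over which all four bundles extend. The Jouanolou trick gives affine schemes $\wt Z\subseteq\wt Y\subseteq\wt X$.

\smallskip\noindent\emph{Equations for $\wt Y$.}
Let $I$ be the ideal of $\wt Y\subseteq\wt X$. Since $\rho$ is flat, the truncated cotangent complex $\LL_Y$ pulls back to $\{I/I^2\to\Omega_X|_{\wt Y}\}$. Since $\wt Y$ is affine, the pullback of the obstruction theory is represented by a map of complexes. It is an isomorphism on $h^0$ and onto on $h^{-1}$, so its cone gives an exact sequence
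$$
E^{-1}\To E^0\oplus I/I^2\To\Omega_X\To0\qquad\text{on }\wt Y.
$$
Splitting the second map gives a surjection $E^{-1}\oplus\Omega_X\to E^0\oplus I/I^2$. Lift it to a map
$$
E^{-1}\oplus\Omega_X\To E^0\oplus I\qquad\text{on }\wt X.
$$
By Nakayama's lemma this is onto over an open neighbourhood $X^\circ\subseteq\wt X$ of $\wt Y$. There the kernel $F^*$ of its first component is a vector bundle which surjects onto $I$. In other words $\wt Y\subseteq X^\circ$ is the zero scheme of a section $f$ of $F$, and
$$
F|_{\wt Y}\ =\ \rho^*(T_X-T)\quad\text{in }K^0\big(\wt Y\big).
$$

\noindent\emph{Equations for $\wt Z$.}
By hypothesis $\wt Z$ is the zero scheme of a section $s$ of a bundle $V$ on $\wt Y$ of class $G-G'$. On an affine scheme, bundles with the same class are stably isomorphic. So after adding a trivial bundle to both $G$ and $G'$ we have $G\cong G'\oplus V$ on $\wt Y$. Extend the inclusion $G'\to G$ and the section $(0,s)$ of $G$ to the affine variety $\wt X$. Shrink $X^\circ$ around $\wt Y$ so that $G'\to G$ is injective on each fibre over it. Passing to the cokernel extends $V$ and $s$ to $X^\circ$. Then $\wt Z\subseteq X^\circ$ is the zero scheme of the section $(f,s)$ of $F\oplus V$.

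\smallskip\noindent\emph{The cycles.}
Segre classes commute with flat pullback \cite[Proposition 4.2(b)]{Fu}, so \eqref{sieb} and \eqref{loc} give
\begin{equation}\label{pull}
\rho^*[Y]^{\vir}\ =\ 0_F^![X^\circ],\qquad
\rho^*[Z]_{T-\sV}\ =\ 0^!_{F\oplus V}[X^\circ].
\end{equation}
Now $0^!_{F\oplus V}=0_V^!\circ0_F^!$ by \cite[Theorems 6.2(c) and 6.5]{Fu}, and $\iota_*\circ0_V^!$ is cap product with $c_v(V)$ by \cite[Proposition 14.1(a)]{Fu}. Therefore
$$
\rho^*\iota_*[Z]_{T-\sV}\ =\ \iota_*\,0_V^!\,\rho^*[Y]^{\vir}\ =\ \rho^*\big(c_v(\sV)\cap[Y]^{\vir}\big),
$$
and we conclude by \eqref{htpy}.
\end{proof}

\section{Nested Hilbert schemes}\label{nest}

\begin{prop}\label{bundle}
Let $U$ be an affine scheme. Let $\cZ_1,\cZ_2\subset S\times U$ be closed subschemes, finite and flat over $U$ of degrees $n_1,n_2$, with ideals $\cI_1,\cI_2$. Let $\theta$ be a section of a line bundle $\cL$ on $S\times U$.

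Then there is a vector bundle $V$ on $U$ of rank $n_1+n_2$ and class
$$
R\pi_*\cL-\RHom(\cI_1,\cI_2\otimes\cL),
$$
with a section whose zero scheme represents the condition $\theta\cdot\cI_1\subseteq\cI_2\otimes\cL$.
\end{prop}

\begin{proof}
The ideal $\cI_1$ is flat over $U$ and has homological dimension at most 1 on each fibre $S$. So it has a resolution by vector bundles
$$
0\To P_1\To P_0\To\cI_1\To0 .
$$
Apply $\mathcal Hom(\,\cdot\,,\cL)$ to $P_1\to P_0\to\cO$ and call the last cokernel $\cH$:
\begin{equation}\label{dual}
0\To\cL\To P_0^*\otimes\cL\To P_1^*\otimes\cL\To\cH\To0 .
\end{equation}
On each fibre the three bundles compute $\ext^i_S(\cO_{Z_1},L)$, which vanishes for $i<2$ and has length $n_1$ for $i=2$. A fibrewise injective map of coherent sheaves with $U$-flat target is injective with $U$-flat cokernel \cite[Theorem 22.5]{Ma}. Applying this twice shows that \eqref{dual} is exact and that $\cH$ is flat over $U$. It is supported on $\cZ_1$, so
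$$
H\ :=\ \pi_*\cH
$$
is a vector bundle of rank $n_1$.

Now restrict \eqref{dual} to $\cZ_2$ and push down to $U$. Since $\cZ_2\to U$ is finite and flat, the sheaves $W_i:=\pi_*(P_i^*\otimes\cL|_{\cZ_2})$ are vector bundles, and we get a complex
$$
\pi_*(\cL|_{\cZ_2})\To W_0\xrightarrow{\ d\ }W_1\To\pi_*(\cH|_{\cZ_2})\To0
$$
which identifies $\coker d$ with $\pi_*(\cH|_{\cZ_2})$. Let $s\in\Gamma(W_0)$ be the image of $\theta$, so that $d(s)=0$. Explicitly, $s$ is the composition
$$
P_0\ \twoheadrightarrow\ \cI_1\xrightarrow{\ \theta\ }\cL\To\cL|_{\cZ_2}.
$$
This description commutes with any basechange $U'\to U$. So $s$ vanishes on $U'$ if and only if $\theta\cdot\cI_1\subseteq\cI_2\otimes\cL$ on $S\times U'$.

The restriction map $H\to\pi_*(\cH|_{\cZ_2})=\coker d$ is onto, because the support of $\cH$ is finite over $U$. As $U$ is affine, it lifts to a map $h\colon H\to W_1$. Then $(d,h)$ is surjective, so
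$$
V\ :=\ \ker\Big(W_0\oplus H\xrightarrow{\ (d,h)\ }W_1\Big)
$$
is a subbundle of $W_0\oplus H$. It has the section $(s,0)$, whose zero scheme is that of $s$.

Finally, $\rk P_0-\rk P_1=1$ gives $\rk V=n_1+n_2$. By \eqref{dual} and the definition of the $W_i$, we have in K-theory
\begin{align*}
H\ &=\ R\pi_*\cL-\RHom(\cI_1,\cL),\\
W_0-W_1\ &=\ \RHom(\cI_1,\cL|_{\cZ_2})\\
&=\ \RHom(\cI_1,\cL)-\RHom(\cI_1,\cI_2\otimes\cL).
\end{align*}
The class of $V$ is their sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given an affine scheme $U\to Y$, apply Proposition \ref{bundle} to the pullbacks of the universal subschemes and of $\cO(\cD_\beta)$ with its canonical section. The formation of $\CO$ commutes with basechange, since $\cI_1,\cI_2$ are flat over $Y$. So $\CO$ cuts out $Z=\Hb{n_1,n_2}_\beta$ on affines.

Since $\Hb{n_1}\times\Hb{n_2}$ is smooth, $Y$ has a product obstruction theory of class $T=T_{\Hb{n_1}}+T_{\Hb{n_2}}+T_\beta^{\vir}$. Its virtual cycle is $[\Hb{n_1}\times\Hb{n_2}]\times[S_\beta]^{\vir}$ \cite[Proposition 5.7]{BF}. By \eqref{Tnest} we have $[Z]^{\vir}=[Z]_{T-\CO}$, so Proposition \ref{euler} gives the first formula. Starting instead from the reduced obstruction theory of $S_\beta$ gives the second.
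\end{proof}

\begin{rmks}
No obstruction theory on $\Hb{n_1,n_2}_\beta$ was needed in the proof. So \eqref{pull} also constructs its virtual and reduced cycles, as localised top Chern classes on an affine bundle; compare \cite[Theorem 4]{GT2}.

Taking $\theta=0$ in Proposition \ref{bundle} and using \eqref{htpy}, we see that over any smooth quasi-projective base, and for any line bundle $\cL$,
\begin{equation}\label{van}
c_k\big(R\pi_*\cL-\RHom(\cI_1,\cI_2\otimes\cL)\big)\ =\ 0\qquad\text{for }k>n_1+n_2 .
\end{equation}
This is the generalised Carlsson-Okounkov vanishing of \cite[Theorem 3]{GT1}.

The bundle and its section need not exist on $Y$ itself. For $\beta=0$ and $n_1=n_2=1$ they would exhibit the diagonal of $S\times S$ as the zero scheme of a section of a rank 2 bundle, which is impossible for some surfaces \cite{PSP}.
\end{rmks}

\section{$\ell$-step nested Hilbert schemes}\label{ell}

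Now let
$$
Y\ :=\ \prod_{i=1}^\ell\Hb{n_i}\times\prod_{i=1}^{\ell-1}S_{\beta_i},
$$
with its product obstruction theory of class $T$. The $\ell$-step nested Hilbert scheme $\iota\colon Z\into Y$ is defined by the conditions $I_i(-D_i)\subseteq I_{i+1}$ for $1\le i<\ell$. Its perfect obstruction theory \cite{GSY} has class $T-\sum_i\CO_i$, where
$$
\CO_i\ :=\ R\pi_*\cO(\cD_{\beta_i})-\RHom\big(\cI_i,\cI_{i+1}(\cD_{\beta_i})\big).
$$
Reduced cycles are obtained by replacing each $T_{\beta_i}^{\vir}$ by $T_{\beta_i}^{\red}$.

\begin{thm}\label{lthm}
We have
$$
\iota_*[Z]^{\vir}\ =\ \prod_{i=1}^{\ell-1}c_{n_i+n_{i+1}}(\CO_i)\cap[Y]^{\vir},
$$
and likewise for reduced cycles if every $\beta_i$ satisfies \eqref{H2}. In $K_0(Y)$,
$$
\iota_*\cO_Z^{\vir}\ =\ \prod_{i=1}^{\ell-1}\Bigg(\sum_{k=0}^{n_i+n_{i+1}}(-1)^k\lambda^k\big(\CO_i^\vee\big)\Bigg)\cdot\cO_Y^{\vir}.
$$
\end{thm}

\begin{proof}
Over an affine base, Proposition \ref{bundle} gives a bundle $V_i$ of class $\CO_i$ with a section imposing the $i$th condition. Their direct sum $V$ shows that $\sum_i\CO_i$ cuts out $Z$ on affines. The top Chern class of $V$ is the product of those of the $V_i$, so Proposition \ref{euler} and \eqref{htpy} give the formulae for cycles.

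In K-theory we replace Siebert's formula by Thomas' analogue \cite[Theorem 4.2]{Th2}. If $M\subseteq X$ has ideal $J$ and a perfect obstruction theory of class $T_M^{\vir}$, it says that
$$
\cO_M^{\vir}\ =\ \Big[\lambda_{-t}\big((T_X-T^{\vir}_M)^\vee\big)\cdot\sum_{k\ge0}t^k\,J^k/J^{k+1}\Big]_{t=1},
$$
where the series in brackets is a polynomial in $t$. This expression commutes with flat pullback. So, in the notation of the proof of Proposition \ref{euler}, $\rho^*\cO_Y^{\vir}$ and $\rho^*\cO_Z^{\vir}$ are the virtual structure sheaves of the zero schemes of $f$ and $(f,s)$. These are the classes of the Koszul complexes $\mathrm{Kos}(f)$ and $\mathrm{Kos}(f)\otimes\mathrm{Kos}(s)$. Filtering the latter by the degree in its second factor gives
$$
\rho^*\iota_*\cO_Z^{\vir}\ =\ \lambda_{-1}(V^*)\cdot\rho^*\cO_Y^{\vir}\ =\ \prod_i\lambda_{-1}(V_i^*)\cdot\rho^*\cO_Y^{\vir}.
$$
Finally, $\rho^*\colon K_0(Y)\to K_0(\wt Y)$ is an isomorphism \cite[\S7, Proposition 4.1]{Q}.
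\end{proof}

\begin{rmk}
Suppose $H_1(S,\Z)=0$ and $p_g(S)>0$. Then each nonempty $S_\beta$ is a projective space, and $[S_\beta]^{\vir}=\mathsf{SW}_\beta\,[\mathrm{pt}]$, where $\mathsf{SW}_\beta$ is the Seiberg-Witten invariant \cite[Proposition 6.3.1]{Mo}. In terms of the obstruction bundle, $\operatorname{ch}(\cO^{\vir}_{S_\beta})=\operatorname{td}(\mathrm{Ob})^{-1}\cap[S_\beta]^{\vir}$. The Chern character is injective on a projective space, so $\cO^{\vir}_{S_\beta}=\mathsf{SW}_\beta\,\cO_{\mathrm{pt}}$. Substituting this into Theorem \ref{lthm} gives the formula expected in \cite[Remark 2.2]{AKL}.
\end{rmk}

\section{Thom-Porteous formulae}\label{TP}

\noindent\textbf{Reduced cycles.}
Suppose $H^2(L)=0$ for \emph{all} $L\in\Pic_\beta(S)$. Fix a Poincar\'e bundle $\cL_\beta$, and an effective divisor $A\subset S$ with $H^{\ge1}(L(A))=0$ for all such $L$. Then $B:=\pi_*\cL_\beta(A)$ is a vector bundle on $\Pic_\beta(S)$, and $D\mapsto D+A$ embeds $S_\beta$ in its bundle of lines $\PP(B)$. Set $m:=\chi(L(A))-\chi(L)$.

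\begin{cor}[{\cite[Theorem 3]{GT2}}]
The pushforward of $\big[\Hb{n_1,n_2}_\beta\big]^{\red}$ to $\Hb{n_1}\times\Hb{n_2}\times\PP(B)$ is
$$
c_{n_1+n_2+m}\big(B(1)-\RHom(\cI_1,\cI_2\otimes\cL_\beta(1))\big).
$$
\end{cor}

\begin{proof}
Since $H^1(L(A)|_A)\cong H^2(L)=0$, the sheaf $N:=\pi_*(\cL_\beta(A)|_A)$ is a rank $m$ vector bundle of class $B-R\pi_*\cL_\beta$. As in \cite[Appendix A]{KT}, $S_\beta$ is the zero scheme of $\cO(-1)\to B\to N$, and on it $\cO(\cD_\beta)=\cL_\beta(1)$. So $T_{\PP(B)}-N(1)$ restricts to $T_\beta^{\red}$, and by \eqref{loc} the cycle $[S_\beta]^{\red}$ pushes forward to $c_m(N(1))$.

Extend $\CO$ over $\PP(B)$ using $\cL_\beta(1)$. By Theorem \ref{main} the class we want is $c_{n_1+n_2}(\CO)\,c_m(N(1))$. By \eqref{van} this equals $c_{n_1+n_2+m}(\CO+N(1))$.
\end{proof}

\medskip\noindent\textbf{Degeneracy loci.}
Let $\sigma\colon E_0\to E_1$ be a map of bundles of ranks $e_0,e_1$ on a smooth quasi-projective variety $X$, and let $D_r\subseteq X$ be the zero scheme of $\Lambda^{e_0-r+1}\sigma$. Let $\cU$ be the universal subbundle on $\Gr(r,E_0)$. The virtual resolution $\wt D_r\subseteq\Gr(r,E_0)$ of \cite{GT2} is the zero scheme of $\sigma|_\cU\colon\cU\to E_1$, and $[\wt D_r]^{\vir}$ is the localised top Chern class of $\cU^*\otimes E_1$. (Here the tilde does not denote an affine bundle.)

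Over $\wt D_r$ the map $\sigma$ factors through $E_0/\cU$. So $\wt D_r$ maps to $D_r$, and on it $\cU^*$ is a quotient of $\coker\sigma^*$. Suppose given a rank $b$ bundle $B$ on $X$ and a surjection
\begin{equation}\label{surj}
B^*|_{D_r}\ \twoheadrightarrow\ (\coker\sigma^*)|_{D_r}.
\end{equation}
This makes $\cU|_{\wt D_r}$ a subbundle of $B$, classified by a map $j\colon\wt D_r\to\Gr(r,B)$. Let $\cQ$ be the universal quotient bundle on $\Gr(r,B)$, and write $\Delta^r_k(c):=\det(c_{k+q-p})_{1\le p,q\le r}$.

\begin{thm}[{\cite[Theorem 1]{GT2}}]
In $A_*(\Gr(r,B))$,
$$
j_*\big[\wt D_r\big]^{\vir}\ =\ \Delta^r_{b+e_1-e_0}\big(c(\cQ+E_1-E_0)\big).
$$
\end{thm}

The following argument is used in the digression of \cite[Section 2]{GT2} when \eqref{surj} extends to a surjection over $X$. That assumption is unnecessary.

\begin{proof}
Everything commutes with flat pullback, so by \eqref{htpy} we may assume $X$ is affine. Then \eqref{surj} lifts to a map $B^*\to E_0^*$, with dual $\psi\colon E_0\to B$. On $\Gr(r,E_0)\times_X\Gr(r,B)$ the pair $(\sigma,\psi)$ defines a section of $\cU^*\otimes(E_1\oplus\cQ)$. Its first component vanishes over $\wt D_r$, where $\psi$ embeds $\cU$ as the subbundle classified by $j$. The second then vanishes where this subbundle equals the universal subbundle of $B$. So the zero scheme is the graph of $j$.

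Along the graph, $\cU^*\otimes\cQ$ is the relative tangent bundle of $\Gr(r,B)\to X$. So our two descriptions of $\wt D_r$ as a zero scheme have the same virtual tangent class, and by \eqref{loc} the same virtual cycle. Hence $j_*[\wt D_r]^{\vir}$ is the pushdown to $\Gr(r,B)$ of the top Chern class of $\cU^*\otimes(E_1\oplus\cQ)$. For any bundle $F$ on the base of $\Gr(r,E_0)$, the top Chern class of $\cU^*\otimes F$ pushes down to $\Delta^r_{\rk F-e_0+r}(c(F-E_0))$ \cite[Theorem 14.4]{Fu}. Take the base to be $\Gr(r,B)$ and $F=E_1\oplus\cQ$.
\end{proof}

\end{document}
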